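\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title[Maximal Fourier restriction for convex curves]{A short proof of uniform maximal Fourier restriction for convex curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Fraccaroli's maximal Fourier restriction theorem, which holds uniformly over all convex curves in the plane equipped with affine arclength. The geometric part of the proof is one pointwise inequality, whose terms are integrated by monotone substitutions in a single variable. Apart from this, only the Hausdorff--Young inequality and the strong maximal theorem are needed. We also recover the consequences for restriction and for Lebesgue points, and the comparability of affine arclength with Oberlin's affine measure.
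\end{abstract}

\maketitle

\section{Introduction}

A \emph{Fourier restriction estimate} for a curve $\Gamma\subseteq\R^2$ carrying a measure $\nu$ is an inequality
\begin{equation}\label{eq:restriction}
\norm{\widehat f}_{L^q(\Gamma,\nu)}\le C\norm{f}_{L^p(\R^2)},\qquad f\in\mathcal S(\R^2).
\end{equation}
It allows one to extend $f\mapsto\widehat f|_\Gamma$ to a bounded operator $\mathcal R\colon L^p(\R^2)\to L^q(\Gamma,\nu)$. For the circle, \eqref{eq:restriction} holds exactly when $1\le p<4/3$ and $q\le p'/3$, by the work of Fefferman and Stein \cite{Fe}, Zygmund \cite{Zy}, and Carleson and Sj\"olin \cite{CS}. Sj\"olin \cite{Sj} showed that, with $q=p'/3$ and $\nu$ the affine arclength measure, one constant serves for all $\mathcal C^2$ convex curves. Oberlin \cite{Ob1} later found a short proof for convex graphs with monotone second derivative.

In \cite{MRW} M\"uller, Ricci, and Wright asked whether $\mathcal Rf$ can be recovered pointwise from averages of $\widehat f$. This leads to the \emph{strong maximal function}
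\[
MF(x):=\sup_R\,(\abs F*\chi_R)(x),\qquad \chi_R:=\abs R^{-1}1_R,
\]
where $R$ ranges over the axis-parallel rectangles with centre $0$. They estimated a truncated version of $M\widehat f$ on $\mathcal C^2$ convex curves for $p<8/7$. In \cite{Ra1} Ramos reached the full range $p<4/3$ on the circle by means of the operators
\[
\mathcal M_gF(x):=\sup_R\,\abs{((gF)*\chi_R)(x)},\qquad \norm g_{L^\infty(\R^2)}=1.
\]
We have $\mathcal M_gF\le MF$, with equality when $gF=\abs F$. Thus a bound for $\mathcal M_g$ that is uniform in $g$ is the same as a bound for $M$.

Further maximal restriction estimates are due to Vitturi \cite{Vi} for spheres, Ramos \cite{Ra2} for more general averages, and Jesurum \cite{Je} for the moment curve. Kova\v c \cite{Ko} and Bulj and Kova\v c \cite{BK} deduced maximal estimates from \eqref{eq:restriction} alone. Their principles concern averages of $\widehat f$ rather than of $\abs{\widehat f}$, and in the present setting they control $M\widehat f$ only for $p<8/7$.

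In \cite{Fr} Fraccaroli obtained the full range for every \emph{convex curve}, that is, for the boundary $\Gamma$ of any non-empty open convex set $K\subseteq\R^2$. Our purpose is to give a simpler proof of his theorem.

Two measures on $\Gamma$ enter the statements. Let $\zeta(\tau)$ be a counterclockwise arclength parametrization, and let $\theta(\tau)$ be the angle of its right tangent. The function $\theta$ is non-decreasing, so $\kappa:=\theta'=\det(\zeta',\zeta'')$ exists almost everywhere. It is the density of the absolutely continuous part of the measure $\mathrm d\theta$. The \emph{affine arclength measure} is
\[
\mathrm d\nu:=\kappa(\tau)^{1/3}\dd\tau .
\]
The second measure was introduced by Oberlin in \cite{Ob2}.

\begin{definition}
For $E\subseteq\R^2$ and $\delta>0$, let $\mu^\delta(E)$ be the infimum of $\sum_j\abs{R_j}^{1/3}$ over the countable covers of $E$ by rectangles $R_j$ of any orientation and of diameter at most $\delta$. The \emph{affine measure} is the Borel measure $\mu:=\lim_{\delta\to0}\mu^\delta$.
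\end{definition}

The main theorem is the following. It is stated in \cite{Fr} for $\mathcal M_g$ and Schwartz functions.

\begin{theorem}[Fraccaroli \cite{Fr}]\label{thm:main}
Let $1\le p<4/3$ and $q=p'/3$. There is a constant $C(p)<\infty$ such that
\[
\norm{\mathcal M_g\widehat f}_{L^q(\Gamma,\nu)}\le\norm{M\widehat f}_{L^q(\Gamma,\nu)}\le C(p)\norm f_{L^p(\R^2)}
\]
for all convex curves $\Gamma$, all $f\in L^p(\R^2)$, and all $g$ with $\norm g_{L^\infty(\R^2)}=1$.
\end{theorem}

Our argument also yields the other theorem of \cite{Fr}, which is due to Oberlin \cite{Ob2} in the $\mathcal C^2$ case. It is not needed for Theorem~\ref{thm:main}.

\begin{theorem}[Fraccaroli \cite{Fr}]\label{thm:comparison}
On every convex curve, $\frac1{35}\nu\le\mu\le2^{1/3}\nu$.
\end{theorem}

As in \cite{Fr}, Theorem~\ref{thm:main} has two consequences.

\begin{corollary}\label{cor:restriction}
For $1\le p<4/3$ and $q=p'/3$, the estimate \eqref{eq:restriction} holds on every convex curve, with a constant depending only on $p$.
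\end{corollary}

\begin{corollary}\label{cor:lebesgue}
Let $\Gamma$ be a convex curve and $f\in L^p(\R^2)$, $1\le p<4/3$. Then $\nu$-almost every $x\in\Gamma$ is a Lebesgue point of $\widehat f$, with value $\mathcal Rf(x)$.
\end{corollary}

The proofs in \cite{MRW,Ra1,Fr} invert the map $(x,y)\mapsto x+y$ on pairs of points of the curve, interpolate a linearised operator between $L^1$ and $L^2$, and end with the Hardy--Littlewood--Sobolev inequality. For a rough curve these changes of variables are delicate. In \cite{Fr} they require four cases, a substitution theorem for approximately differentiable maps, and an appendix on convex curves.

We keep the classical idea of squaring from \cite{Fe,CS,Sj}, but none of the steps just listed is used. Lemma~\ref{lem:convolution} estimates the self-convolution of a positive measure on the curve by bounding the integrand pointwise by four terms. One term is a product. The other three are integrated with the inequality $\int G(\varphi)\varphi'\le\int G$, which holds for every non-decreasing $\varphi$. No map is inverted, so corners, flat pieces, and singular curvature need no separate treatment. Lemma~\ref{lem:maximal} then passes to the maximal function, and it makes no reference to a curve.

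The contribution of this note is the proof of Lemma~\ref{lem:convolution}. Its numerical inequality \eqref{eq:numerical} is in effect a three-line proof of the diagonal Hardy--Littlewood--Sobolev inequality on the line. It is close in spirit to the splitting of Hedberg \cite{He}, with symmetry taking the place of the maximal function. Lemma~\ref{lem:maximal} rearranges known ideas. The linearisation is from \cite{MRW}, and the absorption of the phase of $\widehat f$ is from \cite{Ra1}. The use of the maximal theorem on a positive self-convolution is from \cite{Vi} and \cite[Section~3]{Ra1}, and the Hausdorff--Young inequality already replaces interpolation in \cite{Ra2}.

\subsection*{Guide to the paper}
Section~\ref{sec:preliminaries} lists the standard facts we use and reduces matters to graphs. Theorem~\ref{thm:main} and its corollaries are proved in Section~\ref{sec:main}, and Theorem~\ref{thm:comparison} in Section~\ref{sec:comparison}.

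\section{Preliminaries}\label{sec:preliminaries}

\subsection{Notation}
We write $\widehat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}\dd x$, and $\norm\cdot_p$ for the $L^p$ norm with respect to Lebesgue measure. Non-negative functions may take the value $\infty$, and $0\cdot\infty=0$. Given $1<p<4/3$, we define $q$ and $r$ by $p'=3q=2r'$, so that
\begin{equation}\label{eq:exponents}
1<r<2,\qquad q'=\frac{2r}{3-r}.
\end{equation}

\subsection{Real analysis}
We use three textbook results.
\begin{itemize}
\item \emph{The Hausdorff--Young inequality:} $\norm{\widehat F}_{s'}\le\norm F_s$ for $1\le s\le2$.
\item \emph{The strong maximal theorem} \cite{JMZ}: $\norm{MF}_s\le A_s\norm F_s$ for $1<s<\infty$.
\item \emph{Lebesgue's theorem:} a non-decreasing function $\varphi$ is differentiable almost everywhere, and $\int_a^b\varphi'\le\varphi(b)-\varphi(a)$.
\end{itemize}
The last one is applied in the following form.

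\begin{lemma}\label{lem:monotone}
If $\varphi$ is non-decreasing on an interval $I$ and $G\ge0$ is Borel, then
\[
\int_IG(\varphi(t))\,\varphi'(t)\dd t\le\int_\R G(y)\dd y.
\]
\end{lemma}

\begin{proof}
Let $\omega$ be the image of the measure $\varphi'\dd t$ under $\varphi$. If $U$ is an interval, then so is $\varphi^{-1}(U)$, and $\int_a^b\varphi'\le\varphi(b)-\varphi(a)\le\abs U$ whenever $[a,b]\subseteq\varphi^{-1}(U)$. Hence $\omega(U)\le\abs U$. Covering Borel sets by intervals shows that $\omega$ is dominated by Lebesgue measure.
\end{proof}

\subsection{Convex curves}\label{sec:graphs}
Let $\Gamma=\partial K$, and let the open interval $I$ be the projection of $K$ to the first axis. Then
\[
K=\{(t,y):t\in I,\ \gamma_-(t)<y<\gamma_+(t)\},
\]
where each of $\gamma_-$ and $-\gamma_+$ is either a finite convex function or identically $-\infty$. So $\Gamma$ consists of at most two graphs and at most two vertical straight pieces. Straight pieces are null for $\nu$, since $\theta$ is constant along them. They are null for $\mu$ too, since they can be covered by arbitrarily thin rectangles. The rotation $x\mapsto-x$ turns the upper graph into a convex graph and preserves all our statements. It therefore suffices to prove both theorems on a single graph
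\[
z(t):=(t,\gamma(t)),\qquad t\in I,\qquad \gamma\text{ convex},
\]
at the cost of a factor $2$ in Theorem~\ref{thm:main}.

Let $\gamma'$ denote the right derivative, which is non-decreasing. Let $k:=\gamma''$ where $\gamma'$ has a finite derivative, and $k:=0$ elsewhere. Then $k$ is Borel, non-negative, and locally integrable. On the graph we have $\theta=\arctan\gamma'$ and $\mathrm d\tau=(1+\gamma'^2)^{1/2}\dd t$. In particular $t\mapsto\tau$ is locally bi-Lipschitz, and the chain rule gives $\kappa=k\,(1+\gamma'^2)^{-3/2}$ almost everywhere. Identifying the graph with $I$, we obtain
\[
\mathrm d\nu=k(t)^{1/3}\dd t.
\]

\section{Proofs of Theorem~\ref{thm:main} and the corollaries}\label{sec:main}

The first lemma contains all the geometry.

\begin{lemma}\label{lem:convolution}
Let $r$ and $q'$ satisfy \eqref{eq:exponents}. For all non-negative Borel functions $\Phi\in L^{r'}(\R^2)$ and $h\in L^{q'}(I,\nu)$,
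\begin{equation}\label{eq:convolution}
\iint_{I^2}\Phi(z(s)+z(t))\,h(s)h(t)\dd\nu(s)\dd\nu(t)\le\frac{11}{2-r}\,\norm\Phi_{r'}\norm h_{L^{q'}(\nu)}^2 .
\end{equation}
\end{lemma}

\begin{proof}
By homogeneity we may assume that both norms are at most $1$, and we may take $h$ finite everywhere. Put $H:=hk^{1/3}$. Put $w:=h^{q'}k^{-2/3}$ where $k>0$, and $w:=0$ elsewhere. By \eqref{eq:exponents},
\begin{equation}\label{eq:weight}
H^r=w^{\frac{3-r}2}k,\qquad \int_Iwk\dd t=\int_Ih^{q'}\dd\nu\le1.
\end{equation}

\textbf{Step I: a pointwise inequality.}
Let $\psi(y):=\min\{\abs y^{1-r},\abs y^{-2}\}$ for $y\ne0$, and $\psi(0):=0$. Since $r<2$, we have $\norm\psi_1=2+\frac2{2-r}$. We claim that for all $a,b,J>0$,
\begin{equation}\label{eq:numerical}
(ab)^{\frac{3-r}2}J^{1-r}\le ab+a^2\psi(aJ)+b^2\psi(bJ).
\end{equation}
By symmetry, let $b\le a$. If $abJ^2\ge1$, the left side is $ab\,(abJ^2)^{\frac{1-r}2}\le ab$. Otherwise $ab\le\min\{a^2,J^{-2}\}$, and the left side is at most $\min\{a^{3-r}J^{1-r},J^{-2}\}=a^2\psi(aJ)$. This proves \eqref{eq:numerical}.

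For $s\ne t$ in $I$, abbreviate
\[
\Psi:=\Phi(z(s)+z(t)),\qquad J:=\abs{\gamma'(s)-\gamma'(t)},\qquad a:=w(s),\qquad b:=w(t).
\]
Suppose that $H(s)H(t)>0$. Then $a,b>0$. Also $J>0$, because $\gamma'$ is monotone and has positive derivative at $s$. Young's inequality $XY\le X^{r'}+Y^r$ with $X=\Psi J^{1/r'}$, followed by \eqref{eq:weight} and \eqref{eq:numerical}, gives
\begin{equation}\label{eq:pointwise}
\Psi H(s)H(t)\le\Psi^{r'}J+\bigl[ab+a^2\psi(aJ)+b^2\psi(bJ)\bigr]k(s)k(t).
\end{equation}
If $H(s)H(t)=0$, then \eqref{eq:pointwise} is trivial.

\textbf{Step II: integration.}
The left side of \eqref{eq:pointwise} integrates over $I^2$ to the left side of \eqref{eq:convolution}. We integrate the four terms on the right.

For the first term, restrict by symmetry to $s>t$ and write $t=x-s$. For fixed $x$, the variable $s$ ranges over the interval $I_x:=\{s\in I:x-s\in I,\ s>x/2\}$. There the convex function $\varphi_x(s):=\gamma(s)+\gamma(x-s)$ has derivative $\gamma'(s)-\gamma'(x-s)=J\ge0$ almost everywhere, so it is non-decreasing. By Lemma~\ref{lem:monotone},
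\[
\iint_{I^2}\Psi^{r'}J\dd s\dd t=2\int_\R\int_{I_x}\Phi(x,\varphi_x(s))^{r'}\varphi_x'(s)\dd s\dd x\le2\int_{\R^2}\Phi^{r'}\le2.
\]

The second term contributes $(\int wk)^2\le1$.

For the third term, fix $s$. The function $\varphi(t):=a(\gamma'(t)-\gamma'(s))$ is non-decreasing, with $\varphi'=ak$ almost everywhere. Lemma~\ref{lem:monotone} gives
\[
\int_Ia\,\psi(aJ)\,k(t)\dd t\le\norm\psi_1 .
\]
Multiplying by $ak(s)=w(s)k(s)$ and integrating in $s$, we find that this term contributes at most $\norm\psi_1$. By symmetry, so does the fourth.

The total is at most $3+2\norm\psi_1=7+\frac4{2-r}\le\frac{11}{2-r}$.
\end{proof}

The second lemma converts a bound of this type into a maximal estimate.

\begin{lemma}\label{lem:maximal}
Let $1<r<2$ and $p'=2r'$. Let $\lambda$ be a finite positive Borel measure on $\R^2$ such that
\[
\iint\Phi(x+y)\dd\lambda(x)\dd\lambda(y)\le D\norm\Phi_{r'}
\]
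for all non-negative Borel functions $\Phi\in L^{r'}(\R^2)$. Then for all $f\in L^p(\R^2)$,
\[
\int M\widehat f\dd\lambda\le A_{r'}D^{1/2}\norm f_p .
\]
\end{lemma}

\begin{proof}
Enumerate as $\chi_1,\chi_2,\dots$ the kernels $\chi_R$ for which $R$ has rational side lengths. The averages $(\abs{\widehat f}*\chi_R)(x)$ are continuous in $x$ and in the side lengths of $R$. Hence the functions $m_N:=\max_{j\le N}\abs{\widehat f}*\chi_j$ increase to $M\widehat f$, and it is enough to bound $\int m_N\dd\lambda$.

Partition $\R^2$ into Borel sets $E_1,\dots,E_N$ with $m_N=\abs{\widehat f}*\chi_j$ on $E_j$, and put
\[
\lambda_j:=1_{E_j}\lambda,\qquad u:=\sum_{j\le N}\chi_j*\lambda_j\in L^1\cap L^\infty .
\]
Choose a measurable $v$ with $\abs v=u$ and $\widehat fv=\abs{\widehat f}u$. Since each $\chi_j$ is even,
\[
\int m_N\dd\lambda=\int\abs{\widehat f}\,u=\int\widehat f\,v=\int f\,\widehat v\le\norm f_p\norm{\widehat v}_{2r'} .
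\]
By the Hausdorff--Young inequality,
\[
\norm{\widehat v}_{2r'}^2=\norm{\widehat{v*v}}_{r'}\le\norm{v*v}_r\le\norm{u*u}_r .
\]
To estimate the last norm, take $\Phi\ge0$ in $L^{r'}$. We have $\Phi*\chi_i*\chi_j\le M(M\Phi)$ at every point, and $M(M\Phi)$ is lower semicontinuous, hence Borel. Therefore
\begin{align*}
\int\Phi\cdot(u*u)&=\sum_{i,j\le N}\iint(\Phi*\chi_i*\chi_j)(x+y)\dd\lambda_i(x)\dd\lambda_j(y)\\
&\le\iint M(M\Phi)(x+y)\dd\lambda(x)\dd\lambda(y)\le DA_{r'}^2\norm\Phi_{r'} .
\end{align*}
So $\norm{u*u}_r\le DA_{r'}^2$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $p=1$ we have $M\widehat f\le\norm f_1$ everywhere. Let $p>1$, and work on one graph as in Section~\ref{sec:graphs}. Take a bounded Borel function $h\ge0$ with compact support in $I$ and $\norm h_{L^{q'}(\nu)}\le1$. The image $\lambda$ of $h\dd\nu$ under $z$ is a finite measure. By Lemma~\ref{lem:convolution}, it satisfies the hypothesis of Lemma~\ref{lem:maximal} with $D=11/(2-r)$. Hence
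\[
\int_IM\widehat f(z(t))\,h(t)\dd\nu(t)\le A_{r'}\Bigl(\frac{11}{2-r}\Bigr)^{1/2}\norm f_p .
\]
The supremum of the left side over all such $h$ is the $L^q(\nu)$ norm of $M\widehat f$ on the graph. This proves the theorem with $C(p)=2A_{r'}(11/(2-r))^{1/2}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:restriction}]
If $f\in\mathcal S(\R^2)$, then $\widehat f$ is continuous, so $\abs{\widehat f}\le M\widehat f$ at every point.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lebesgue}]
Let $f_n\in\mathcal S(\R^2)$ converge to $f$ in $L^p$. By the continuity of $\widehat{f_n}$,
\[
\limsup_{\operatorname{diam}R\to0}\frac1{\abs R}\int_{x+R}\abs{\widehat f(y)-\mathcal Rf(x)}\dd y\le M(\widehat f-\widehat{f_n})(x)+\abs{\widehat{f_n}(x)-\mathcal Rf(x)} .
\]
The right side tends to $0$ in $L^q(\Gamma,\nu)$ by Theorem~\ref{thm:main} and Corollary~\ref{cor:restriction}. So the left side vanishes for $\nu$-almost every $x$.
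\end{proof}

\section{Proof of Theorem~\ref{thm:comparison}}\label{sec:comparison}

As in \cite{Fr}, the lower bound comes from the sum set $R+R$, and the upper bound from covering short arcs by thin rectangles. We again work on one graph.

\begin{proof}[Proof of Theorem~\ref{thm:comparison}]
\textbf{Part I: $\nu\le35\mu$.}
Let $R$ be a closed rectangle of any orientation, and let $E\subseteq z^{-1}(R)$ be compact, so that $\nu(E)<\infty$. Apply Lemma~\ref{lem:convolution} with $r=3/2$, $r'=3$, $q'=2$, $h=1_E$, and $\Phi=1_{R+R}$. Since $\abs{R+R}=4\abs R$, we get
\[
\nu(E)^2\le22\,(4\abs R)^{1/3}\,\nu(E).
\]
Hence $\nu(z^{-1}(R))\le35\abs R^{1/3}$. Summing over the rectangles of a cover gives $\nu\le35\mu$.

\textbf{Part II: $\mu\le2^{1/3}\nu$.}
Consider an arc $\zeta([c,d])$ of the graph, of length $\ell=d-c$, and put $\Delta:=\theta(d)-\theta(c)\in[0,\pi)$. Integrate $\zeta'=(\cos\theta,\sin\theta)$ in the frame given by the tangent and the normal at $\zeta(c)$. This places the arc in a rectangle with sides $2\ell$ and $\ell\Delta$. If $\Delta=0$, the rectangle can be thickened at arbitrarily small cost.

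Now fix a compact arc $\zeta(L)$ and cut the interval $L$ into $n$ equal parts. Let $\kappa_n$ be the step function equal to $\Delta/\ell$ on each part. Since $(2\ell^2\Delta)^{1/3}=2^{1/3}\ell\,(\Delta/\ell)^{1/3}$, for fixed $\delta>0$ and all large $n$ we have
\[
\mu^\delta(\zeta(L))\le2^{1/3}\int_L\kappa_n^{1/3}\dd\tau .
\]
We have $\kappa_n\to\kappa$ wherever $\theta$ is differentiable. Moreover $\int_L\kappa_n\le\pi$, so the functions $\kappa_n^{1/3}$ are bounded in $L^3$ and thus uniformly integrable. By Vitali's convergence theorem, the integral tends to $\nu(\zeta(L))$. Letting $\delta\to0$ gives $\mu\le2^{1/3}\nu$ on compact arcs.

Every open subset of the graph is a countable union of non-overlapping compact arcs, and $\nu$ has no atoms. So the inequality holds on open subsets. It extends to all Borel subsets by the outer regularity of $\nu$.
\end{proof}

\end{document}
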